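\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{corollary}{Corollary}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Poincar\'e series of A'Campo type\\ and complete intersections
\footnote{Math. Subject Class. 14B05, 14M10, 13D40, 20M14. Keywords:
filtrations, Poincar\'e series, finite group actions, semigroups of values,
complete intersections.}}
\author{Claude}
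\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the complete intersections among positively graded algebras
of cancellative monoids by their Poincar\'e series alone. The series is
written as a (possibly infinite) product of powers of binomials. The algebra
is a complete intersection if and only if, for each finite set closed under
taking summands, the sum of the exponents over this set is at least its rank.
The monoid may have any rank and may have torsion, so the result applies to
equivariant Poincar\'e series of curves and to non-normal toric varieties.
For the semigroup of an irreducible curve it suffices that the sums be
non-negative.
\end{abstract}

\section*{Introduction}

Poincar\'e series of natural filtrations are often of A'Campo type, i.e.\
finite products of integer powers of binomials $1-t^s$. Campillo, Delgado and
Gusein-Zade proved this for plane curve singularities, where the series is
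essentially the Alexander polynomial of the link \cite{Duke}. They obtained
equivariant versions for finite groups acting on the plane \cite{MMJ,CDG} and
for universal Abelian covers of rational surface singularities \cite{FAA}.
The simplest algebraic reason for such a formula is that the graded ring of
the filtration is a complete intersection. One would like to know whether
this reason can be recognized from the series. For general graded domains it
cannot: see \cite[\S3]{Stanley}. However, the graded ring of the valuation of
an irreducible curve is the algebra of its semigroup of values, and the
equivariant situation with an Abelian group leads to monoids with torsion.

Complete intersection monoids were described, in terms of gluings and of
their relations, by Delorme \cite{Delorme} for subsemigroups of $\N$, by
Fischer, Morris and Shapiro \cite{FMS} in any rank, and by Morales and Thoma
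\cite{MT} in the presence of torsion. For subsemigroups of $\N$, Ciolan,
Garc\'{\i}a-S\'anchez and Moree \cite{CGM} conjectured that the Poincar\'e
series is of A'Campo type (``cyclotomic'') only for complete intersections.
The conjecture has been proved, in particular, for semigroups with at most four
generators \cite{CGM,Xing,Nied} and when the semigroup polynomial has at most
two irreducible factors \cite{BHM}. An analogue holds for Koszul algebras
\cite{BD}. The problem of characterizing classes of semigroups by the
exponents of the binomials was posed in \cite{CGHM} and solved there for three
subclasses of complete intersections. The difficulty is that an exponent is
only an Euler characteristic. A relation can cancel against a syzygy of the
same degree, a factor of the numerator need not come from a minimal relation,
and a factor of the denominator need not come from a minimal generator.

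Here we characterize all complete intersections by linear inequalities on the
exponents, in any rank and with any torsion (Theorem~\ref{th1}). No bound on
the number of generators is imposed. The algebra is not assumed to be normal or
Cohen--Macaulay, and the product is not assumed to be finite. This gives a
sufficient condition, in terms of the equivariant Poincar\'e series, for a
curve singularity to be a complete intersection.

For subsemigroups of $\N$ we show that the inequalities can be relaxed to
non-negativity (Theorem~\ref{th2}). We do not prove the conjecture of
\cite{CGM} itself. Being of A'Campo type turns out to mean that the same sums
of exponents are bounded below, so the conjecture becomes the assertion that
they are non-negative whenever they are bounded below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponents of the Poincar\'e series}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

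A {\it positive monoid} is a finitely generated submonoid $\Gamma$ of an
Abelian group $A=\Z\Gamma$ for which there is a homomorphism $\deg:A\to\Z$
positive on $\Gamma\setminus\{0\}$. The group $A$ may have torsion. Its rank
$r$ is the dimension of the algebra $\C[\Gamma]$. The monoid is a
{\it complete intersection} if $\C[\Gamma]$ is the quotient of a polynomial
ring by a regular sequence of homogeneous elements. We write $s\preceq s'$ if
$s'-s\in\Gamma$. A subset $\Delta\subset\Gamma$ is a {\it lower set} if
$s\in\Gamma$, $s'\in\Delta$ and $s\preceq s'$ imply $s\in\Delta$. Let
$\rk\Delta$ be the rank of the group generated by $\Delta$.

By induction on the degree, the Poincar\'e series of $\Gamma$ can be written
in a unique way as
\begin{equation}\label{euler}
P_\Gamma(t)=\sum_{s\in\Gamma}t^s
=\prod_{s\in\Gamma\setminus\{0\}}(1-t^s)^{-\chi_s},\qquad \chi_s\in\Z .
\end{equation}

\begin{definition}
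The integers $\chi_s$ are the {\it exponents} of the series $P_\Gamma$. For a
finite set $\Delta\subset\Gamma$, put
$\chi(\Delta)=\sum_{s\in\Delta\setminus\{0\}}\chi_s$. The series is
{\it of A'Campo type} if only finitely many exponents are different from
zero. In this case $\chi(\Delta)$ is defined for every $\Delta$.
\end{definition}

If $s\ne0$ is irreducible, i.e.\ is not a sum of two non-zero elements, then
$\chi_s=1$. If a submonoid $F\subset\Gamma$ is a lower set, then the exponents
of $P_F$ are the $\chi_s$ with $s\in F$. To see this, put $t^s=0$ for
$s\notin F$ in (\ref{euler}).

\begin{example}
Let a finite Abelian group $G$ act on a reduced curve germ $(C,0)$,
transitively on its branches. Let $v(f)$ be the least of the orders of
$f\in\OO_{C,0}$ on the normalized branches, and let
$\OO(m)=\{f:v(f)\ge m\}$. A function $f\ne0$ which is equivariant with respect
to a character $\lambda_f\in G^*$ has the same order on all the branches. The
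pairs $(v(f),\lambda_f)$ form a monoid $\Gamma_C\subset\N\times G^*$. It is a
positive monoid of rank one: it is generated by the value of a non-zero
invariant function vanishing at the origin and by the least elements of the
finitely many classes modulo this value.

Two equivariant functions with the same value have a non-trivial linear
combination of higher order. Therefore the leading coefficient on a fixed
parameterized branch identifies the ring $\bigoplus_m\OO(m)/\OO(m+1)$ with
$\C[\Gamma_C]$. Thus $P_{\Gamma_C}$ is the equivariant Poincar\'e series
$$
\sum_{m\ge0}\,[\OO(m)/\OO(m+1)]\,t^m\in R(G)[[t]]
$$
of the kind considered in \cite{MMJ}. By \cite[Statement 1]{CDG}, it is
determined by the series defined there in terms of $G$-sets. For the trivial
group, $\Gamma_C$ is the semigroup of values of the branch $C$.
\end{example}

The condition which we study is
\begin{equation}\label{cond}
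\chi(\Delta)\ge\rk\Delta\quad
\mbox{for every finite lower set }\Delta\subset\Gamma .
\end{equation}

\begin{example}
The semigroup $\langle4,6,9\rangle$ has the exponents
$\chi_4=\chi_6=\chi_9=1$ and $\chi_{12}=\chi_{18}=-1$, the others being zero.
It satisfies (\ref{cond}). For the symmetric semigroup
$\langle5,6,7,8\rangle$ one has $\chi_5=\ldots=\chi_8=1$,
$\chi_{10}=\chi_{11}=0$ and $\chi_{12}=\ldots=\chi_{16}=-1$. Its elements not
exceeding $16$ form a lower set with $\chi(\Delta)=-1$.
\end{example}

\begin{statement}\label{st1}
A complete intersection satisfies (\ref{cond}).
\end{statement}

\begin{proof}
Let $a_1,\ldots,a_n$ be the irreducible elements. The ideal of relations
between them is generated by binomials. By Nakayama's lemma it is generated by
$n-r$ binomials $x^{u_j}-x^{u'_j}$, of some degrees $d_j\in\Gamma$. Hence
$P_\Gamma=\prod(1-t^{d_j})/\prod(1-t^{a_i})$ and
$$
\chi(\Delta)=\#\{i:a_i\in\Delta\}-\#\{j:d_j\in\Delta\}.
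$$
Near the point $(1,\ldots,1)$ the spectrum of $\C[\Gamma]$ coincides with the
group $\Hom(A,\C^*)$, which is smooth of dimension $r$. So the differentials
$u_j-u'_j$ of the binomials at this point are linearly independent. Those with
$d_j\in\Delta$ are linear relations between the $a_i\in\Delta$, and these
elements generate a group of rank $\rk\Delta$.
\end{proof}

Let $\Gamma_m=\{s\in\Gamma:\deg s\le m\}$ and
$p(x)=\sum_{s\in\Gamma}x^{\deg s}$.

\begin{statement}\label{st2}
If the numbers $\chi(\Gamma_m)$ are bounded below, then $p(x)$ is a finite
product of integer powers of binomials $1-x^m$, and $\chi(\Gamma_m)=r$ for
large $m$. If (\ref{cond}) holds, then $P_\Gamma$ is of A'Campo type and
$\chi(\Gamma)=r$.
\end{statement}

\begin{proof}
Let $\chi(\Gamma_m)\ge-M$ for all $m$, where $M\in\N$. Put
$q(x)=p(x)(1-x)^{-M}$ and $b(x)=Mx+\sum_{s\ne0}\chi_sx^{\deg s}$. The series
$b(x)/(1-x)$ has non-negative coefficients. So does the series
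$$
\frac{\log q(x)}{1-x}
=\sum_{k\ge1}\frac{1+x+\ldots+x^{k-1}}{k}\cdot\frac{b(x^k)}{1-x^k}\,.
$$
By Pringsheim's theorem its radius of convergence, if finite, is a singular
point. The function $q$ is holomorphic in the unit disc and positive on
$[0,1)$. So this radius is at least $1$, and $p$ has no zeros in the open unit
disc.

Write $p(x)=k(x)/\prod_a(1-x^{\deg a})$, where $a$ runs over the irreducible
elements, $k\in\Z[x]$ and $k(0)=1$. The reciprocal polynomial of $k$ is monic
and has its roots in the closed unit disc. By Kronecker's theorem they are
roots of unity, so $p$ is a finite product of powers of binomials. The sum of
their exponents is the order of the pole of $p$ at $1$, which is $r$. This
proves the first assertion.

Assume (\ref{cond}) and let $m$ be large. Then
$\chi(\Gamma_{m-1})=\chi(\Gamma_m)=r=\rk\Gamma_{m-1}$. For $s$ of degree $m$,
condition (\ref{cond}) for $\Gamma_{m-1}\cup\{s\}$ gives $\chi_s\ge0$. The sum
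of these exponents is zero, so they all vanish.
\end{proof}

We write a series of A'Campo type as
\begin{equation}\label{prod}
P_\Gamma(t)=\frac{\prod_{j=1}^{c}(1-t^{d_j})}{\prod_{i=1}^{n}(1-t^{a_i})}\,,
\qquad \delta=\sum_{j=1}^c d_j-\sum_{i=1}^n a_i\in A ,
\end{equation}
where $s$ occurs $\chi_s$ times among the $a_i$ if $\chi_s>0$, and $-\chi_s$
times among the $d_j$ if $\chi_s<0$. The $a_i$ generate $\Gamma$, since they
include the irreducible elements. A {\it facet} of $\Gamma$ is a submonoid
$F=\Gamma\cap\ker h$ of rank $r-1$, where $h:A\to\Z$ is a non-zero
homomorphism which is non-negative on $\Gamma$. It is a lower set. For $r=1$
the only facet is $\{0\}$. The next proof uses the familiar comparison of the
expansions of a rational function at zero and at infinity, cf.\
\cite{Stanley}.

\begin{statement}\label{st3}
If $P_\Gamma$ has the form (\ref{prod}), then $\delta\notin\Gamma+\Z F$ for
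every facet $F$.
\end{statement}

\begin{proof}
Denote by a bar the images in $\bar A=A/\Z F$. The homomorphism $h$ descends
to $\bar A$, where its fibres are finite. One has $P_\Gamma=P_F\cdot U$, where
$U=\sum U_st^s$ is the product of the factors of (\ref{prod}) whose degrees
are not in $F$. A class $\gamma\in\bar A$ contains only finitely many $s$ with
$U_s\ne0$. Since $\Z F=F-F$, one can choose $w\in\gamma$ so that $w-s\in F$
for all these $s$, and so that $w\in\Gamma$ if $\gamma$ meets $\Gamma$. The
coefficient of $t^w$ in $P_F\cdot U$ is $\sum_{s\in\gamma}U_s$. So this sum is
$1$ for $\gamma\in\bar\Gamma$ and $0$ otherwise. In other words,
\begin{equation}\label{local}
P_{\bar\Gamma}(t)\prod_{a_i\notin F}(1-t^{\bar a_i})
=\prod_{d_j\notin F}(1-t^{\bar d_j}).
\end{equation}

The product on the left is not empty, so it annihilates the formal sum
$\sum_{\gamma\in\bar A}t^\gamma$. Thus (\ref{local}) remains true with
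$P_{\bar\Gamma}$ replaced by $-\sum_{\gamma\notin\bar\Gamma}t^\gamma$. The
function $h$ is bounded above on $\bar A\setminus\bar\Gamma$, because
$\bar\Gamma$ maps onto the finite group $\bar A/\Z\bar a_i$ for $a_i\notin F$.
In the ring of series on whose support $h$ is bounded above, the binomials
$1-t^{\bar a_i}=-t^{\bar a_i}(1-t^{-\bar a_i})$ are invertible. Dividing by
them, one gets
$$
\sum_{\gamma\notin\bar\Gamma}t^\gamma=\pm\,t^{\bar\delta}+
\mbox{terms with smaller values of }h .
$$
Hence $\bar\delta\notin\bar\Gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The criterion for monoids of arbitrary rank}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

A bipartite graph with vertex sets $I$ and $J$ is called {\it critical} if
$|J|=|I|-1$ and, for every $i\in I$, there is a perfect matching between
$I\setminus\{i\}$ and $J$. For $j\in J$, let $N(j)\subset I$ be the
(non-empty) set of its neighbours. For a non-empty set $X\subset I$, put
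$$
J[X]=\{j\in J:N(j)\subset X\}.
$$
A matching which omits an element of $X$ shows that $|J[X]|\le|X|-1$. We call
$X$ {\it tight} if equality holds. The set $I$ and its one-element subsets are
tight. If $X$ is tight and $i\in X$, then a perfect matching between
$I\setminus\{i\}$ and $J$ consists of perfect matchings
\begin{equation}\label{match}
X\setminus\{i\}\longleftrightarrow J[X],\qquad
I\setminus X\longleftrightarrow J\setminus J[X].
\end{equation}

The following fact is due to Lov\'asz \cite{Lovasz}.

\begin{statement}\label{st4}
In a critical graph one can choose two neighbours of each $j\in J$ so that the
chosen pairs are the edges of a tree with vertex set $I$.
\end{statement}

\begin{proof}
Fix $i_0\in I$ and a perfect matching $\mu:J\to I\setminus\{i_0\}$. Suppose
that a tree on a set $T\ni i_0$ has been built from the $j$ with
$\mu(j)\in T$. If $T\ne I$, the $|I\setminus T|$ remaining elements of $J$
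cannot all lie in $J[I\setminus T]$. So one of them, $j$, has a neighbour in
$T$. Join this neighbour to $\mu(j)$ and continue.
\end{proof}

Let $P_\Gamma$ have the form (\ref{prod}). Join $i\in\{1,\ldots,n\}$ to
$j\in\{1,\ldots,c\}$ by an edge if $a_i\preceq d_j$. For sets of indices $I$
and $J$, put
$$
\delta(I,J)=\sum_{j\in J}d_j-\sum_{i\in I}a_i .
$$
If there is a perfect matching between $I$ and $J$, then
$\delta(I,J)\in\Gamma$. We call the pair $(I,J)$ {\it rigid} if the graph
induced on it is critical and $\delta(I,J)\notin\Gamma$. The notations $N(j)$
and $J[X]$ then refer to the induced graph.

The next statement plays the role of the decomposition of mixed dominating
matrices in \cite{FMS}, and of minimal unsatisfiable formulae of deficiency
one in \cite{DDK}. Unlike the former, it does not require any relations of
$\Gamma$ to be known.

\begin{statement}\label{st5}
Let $(I,J)$ be rigid and let $X\subset I$ be tight, $|X|\ge2$. Then $X$ has a
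partition into tight sets $X_0,\ldots,X_k$, $k\ge1$, with the following
properties.
\begin{enumerate}
\item[1)] Let $J^*=J[X]\setminus\bigcup_lJ[X_l]$. The graph which joins
$j\in J^*$ to the parts $X_l$ meeting $N(j)$ is critical.
\item[2)] If $j\in J[X]$ and $i,i'\in X$ lie in different parts, then
$d_j-a_i-a_{i'}\notin\Gamma$.
\end{enumerate}
\end{statement}

\begin{proof}
The partition into one-element sets is a partition of $X$ into at least two
tight sets. Among all such partitions choose one with the least number of
parts. One has $|J^*|=k$. Take $i\in X_l$ and a perfect matching between
$X\setminus\{i\}$ and $J[X]$. The sets $J[X_m]$ are matched with all elements
of $X_l\setminus\{i\}$ and with all but one element of each other part. So
$J^*$ is matched with the parts other than $X_l$. This proves 1).

Property 2) is obvious for $j\notin J^*$. Let $j\in J^*$, and let
$J'\subset J^*\setminus\{j\}$ be non-empty. Let $m$ be the number of parts
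joined to elements of $J'$; then $m\ge2$. If $m\le k$, the union of these
parts is not tight, by the choice of the partition, and therefore
$|J'|\le m-2$. If $m=k+1$, then $|J'|\le k-1=m-2$ as well. By Hall's theorem,
$J^*\setminus\{j\}$ can be matched with the $k-1$ parts which contain neither
$i$ nor $i'$.

This matches $J^*\setminus\{j\}$ with one element of each of these parts. Use
(\ref{match}) inside each part and outside $X$. One gets a perfect matching
between $I\setminus\{i,i'\}$ and $J\setminus\{j\}$. Hence
$\delta(I,J)-(d_j-a_i-a_{i'})\in\Gamma$. Since $\delta(I,J)\notin\Gamma$, this
proves 2).
\end{proof}

\begin{theorem}\label{th1}
A positive monoid $\Gamma$ is a complete intersection if and only if
$$
\chi(\Delta)\ge\rk\Delta
$$
for every finite lower set $\Delta\subset\Gamma$.
\end{theorem}

\begin{proof}
Necessity is Statement~\ref{st1}. Assume (\ref{cond}). By
Statement~\ref{st2}, the series $P_\Gamma$ has the form (\ref{prod}) with
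$c=n-r$. The inequality (\ref{cond}) extends to infinite lower sets, by
intersecting them with $\Gamma_m$ for large $m$. A {\it factorization} of
$s\in\Gamma$ is a vector $u\in\N^n$ with $\sum u_ia_i=s$. We first construct
independent relations in the degrees $d_j$, and then show that they generate
all the relations.

\smallskip
{\it Step 1. There are factorizations $u_j$, $u'_j$ of the elements $d_j$ such
that the $c$ vectors $u_j-u'_j$ are linearly independent.}

We use induction on $r$. For $r=0$ one has $\Gamma=\{0\}$. For $r\ge1$, let
$F=\Gamma\cap\ker h$ be a facet. It satisfies (\ref{cond}), so $\chi(F)=r-1$,
and the required factorizations exist for the $d_j\in F$. They involve only
the $a_i\in F$. Put
$$
I=\{i:a_i\notin F\},\qquad J=\{j:d_j\notin F\}.
$$
Then $|I|-|J|=\chi(\Gamma)-\chi(F)=1$.

Let us show that $(I,J)$ is rigid. Let $I'$ be a non-empty proper subset of
$I$, and let $J'\subset J$ be the set of its neighbours. The lower set
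$$
\Delta=\Gamma\setminus\bigcup_{i\in I'}(a_i+\Gamma)
$$
contains $F$. One has $\chi(\Delta)=r-|I''|+|J'|$, where
$I''=\{i:a_i\notin\Delta\}\supset I'$. If $\Delta\ne F$, then $\rk\Delta=r$,
and (\ref{cond}) gives $|J'|\ge|I''|\ge|I'|$. If $\Delta=F$, then $J'=J$, and
again $|J'|\ge|I'|$. By Hall's theorem the graph on $(I,J)$ is critical. Since
$\delta(I,J)\equiv\delta$ modulo $\Z F$, Statement~\ref{st3} gives
$\delta(I,J)\notin\Gamma$.

For a tight set $X$, let
$$
V_X=\Big\{u\in\Q^X:\sum_{i\in X}u_ih(a_i)=0\Big\}\subset\Q^I .
$$
If $j\in J[X]$, the projection to $\Q^I$ of the difference of two
factorizations of $d_j$ lies in $V_X$. We show by induction on $|X|$ that
these differences can be chosen, one for each $j\in J[X]$, so that their
projections form a basis of $V_X$. For $|X|=1$ there is nothing to prove.

For $|X|\ge2$, take the partition from Statement~\ref{st5} and make the
choices for each part. Consider the map
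$$
\pi:\Q^X\to\Q^{k+1},\qquad
\pi(u)=\sum_{l=0}^k\Big(\sum_{i\in X_l}u_ih(a_i)\Big)e_l ,
$$
where $e_0,\ldots,e_k$ is the standard basis. Its kernel is
$\bigoplus_lV_{X_l}$. By Statement~\ref{st4}, one can assign to each
$j\in J^*$ two parts $X_l$, $X_{l'}$ meeting $N(j)$ so that these pairs form a
tree. Choose a factorization $u_j$ of $d_j$ which involves an index from
$X_l$, and a factorization $u'_j$ which involves an index from $X_{l'}$. By
property 2), each of them involves only one part. So $\pi$ sends the
projection of $u_j-u'_j$ to $h(d_j)(e_l-e_{l'})$, where $h(d_j)>0$. These $k$
vectors are independent, since they correspond to the edges of a tree. This
completes the induction on $|X|$. The case $X=I$, together with the
factorizations chosen in $F$, proves the claim.

\smallskip
{\it Step 2. The binomials $f_j=x^{u_j}-x^{u'_j}$ generate the ideal of
relations.}

Let $Q=\C[x_1,\ldots,x_n]$ be graded by $A$, with $x_i$ of degree $a_i$. Write
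$R=\C[\Gamma]=Q/{\mathfrak p}$ and
${\mathfrak a}=(f_1,\ldots,f_c)\subset{\mathfrak p}$. By Step 1 the
differentials of the $f_j$ at the point ${\bf1}=(1,\ldots,1)$ are independent.
So the local ring of $Q/{\mathfrak a}$ at ${\bf1}$ is regular of dimension
$r$. The local ring of $R$ at ${\bf1}$ is a quotient of it of the same
dimension, and thus ${\mathfrak a}$ and ${\mathfrak p}$ coincide at ${\bf1}$.

We use the comparison map known from liaison theory \cite{PS}. The surjection
$Q/{\mathfrak a}\to R$ lifts to a degree preserving map from the Koszul
complex $K$ of $f_1,\ldots,f_c$ to a graded free resolution of $R$. Its dual
gives a degree preserving map
$$
\psi:\ E=\Ext^c_Q(R,Q)\longrightarrow H^c(\Hom_Q(K,Q))
=(Q/{\mathfrak a})(\sigma),\qquad \sigma=\sum_jd_j .
$$
At the point ${\bf1}$ both complexes are resolutions of $R$, so $\psi$ is an
isomorphism there.

By graded local duality, the component $E_{-\sigma}$ is dual to the component
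of degree $\sigma-\sum a_i=\delta$ of the local cohomology module
$H^r_{\mathfrak m}(R)$, where ${\mathfrak m}$ is the homogeneous maximal
ideal. For a torsion free positive monoid $\Gamma'$ of rank $r$ and a
$\C[\Gamma']$-module $M$, the module $H^r_{\mathfrak m}(M)$ is the cokernel of
the natural map $\bigoplus_{F'}M_{F'}\to M_{\Gamma'}$. Here $F'$ runs over the
facets, and a subscript means inverting the corresponding monomials
\cite[Theorem 6.2.5]{BH}. Apply this to $\Gamma'=\{\nu s:s\in\Gamma\}$, where
$\nu$ is the order of the torsion subgroup of $A$, and to $M=R$, which is
finite over $\C[\Gamma']$. One gets
$$
H^r_{\mathfrak m}(R)=\C[A]\Big/\sum_F\C[\Gamma+\Z F].
$$
By Statement~\ref{st3}, this module is not zero in degree $\delta$. So there
is a non-zero element $\xi\in E_{-\sigma}$.

As an ungraded module, $E$ is isomorphic to $\Hom_Q(R,Q/{\mathfrak b})$, where
${\mathfrak b}\subset{\mathfrak p}$ is generated by a regular sequence of
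length $c$. So the associated primes of $E$ are minimal primes of $R$, and the
support of $\xi$ contains a component of the spectrum of $R$. This support is
invariant under the group $\Hom(A,\C^*)$, since $\xi$ is homogeneous. The
orbit of ${\bf1}$ is open and dense in the spectrum, since $R\subset\C[A]$.
Therefore the support of $\xi$ contains ${\bf1}$, and $\psi(\xi)\ne0$.

But $\psi(\xi)$ lies in $(Q/{\mathfrak a})_0=\C$. It is thus a non-zero
constant annihilated by ${\mathfrak p}$. Hence
${\mathfrak p}={\mathfrak a}$, and the ideal ${\mathfrak p}$ of height $c$ is
generated by $c$ homogeneous elements.
\end{proof}

\begin{corollary}\label{cor1}
Let a finite Abelian group act on a reduced curve germ $(C,0)$, transitively
on its branches. If the exponents of the equivariant Poincar\'e series
$P_{\Gamma_C}$ satisfy (\ref{cond}), then $(C,0)$ is a complete intersection.
\end{corollary}

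\begin{proof}
Take equivariant functions with values $a_1,\ldots,a_n$. They define a
filtered homomorphism from $\C[[x_1,\ldots,x_n]]$, with the weights
$\deg a_i$, to the completion of $\OO_{C,0}$. It induces the surjection
$Q\to\C[\Gamma_C]$ of the graded rings. So it is surjective, and
${\mathfrak p}$ is the ideal of initial forms of its kernel. Lifts of the
$n-1$ generators of ${\mathfrak p}$ generate the kernel.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The criterion for irreducible curves}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S\subset\N$ be a semigroup with finite complement, i.e.\ the semigroup of
values of an irreducible curve germ. Condition (\ref{cond}) asks that
$\chi(\Delta)\ge1$ whenever $\Delta$ contains a non-zero element. We shall
lower this bound using the fact that $(1-t)P_S(t)$ is a polynomial. Products of
binomials with restricted poles also occur in the study of weighted complete
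intersections: see \cite{Yu} for a computation of coefficients related to the
following one.

\begin{statement}\label{st6}
Let $P_S$ have the form (\ref{prod}). Let $I'$ and $J'$ be sets of indices with
$|J'|=|I'|-1$ and $\delta(I',J')\notin S$. Suppose that a positive integer $g$
divides all the $a_i$, $i\in I'$, and $d_j$, $j\in J'$, and that all poles of
$$
Z(t)=\frac{\prod_{j\in J'}(1-t^{d_j})}{\prod_{i\in I'}(1-t^{a_i})}
$$
are $g$-th roots of unity. Then $Z$ is the Poincar\'e series of the monoid
$S\cap g\Z$, and this monoid is generated by the $a_i$, $i\in I'$.
\end{statement}

\begin{proof}
Put $\delta'=\delta(I',J')$ and $Z=\sum_{m\in\Z}z_mt^m$. Then $z_0=1$, and
$z_m=0$ for $m\notin S\cap g\Z$. The function $Z$ is the sum of a polynomial
in $t^g$ and of a fraction $\kappa/(1-t^g)$. Since $Z(t)=-t^{\delta'}Z(1/t)$,
its expansion at infinity is $-\sum z_mt^{\delta'-m}$. Subtracting the two
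expansions, one gets
$$
z_m+z_{\delta'-m}=\kappa\qquad\mbox{for all }m\in g\Z .
$$
If $m\in S\cap g\Z$, then $\delta'-m\notin S$, so $z_m=\kappa$. The case $m=0$
gives $\kappa=1$. This proves the first assertion. The second one follows
because irreducible elements of $S\cap g\Z$ have exponent $1$ in $Z$.
\end{proof}

\begin{theorem}\label{th2}
The semigroup $S$ is a complete intersection if and only if
$\chi(\Delta)\ge0$ for every finite lower set $\Delta\subset S$.
\end{theorem}

\begin{proof}
Necessity follows from Statement~\ref{st1}. Assume the inequalities. By
Statements~\ref{st2} and~\ref{st3}, the series $P_S$ has the form (\ref{prod})
with $c=n-1$ and $\delta\notin S$. Apply the inequality to the lower sets
$S\setminus\bigcup_{i\in I'}(a_i+S)$, as in the proof of Theorem~\ref{th1}. It
shows that every set $I'\subset\{1,\ldots,n\}$ has at least $|I'|-1$
neighbours. By the defect form of Hall's theorem there is a matching with
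$n-1$ edges. It uses all the indices $j$ and omits one index $i_0$.

Let $I$ be the set of indices $i$ which can be reached from $i_0$ by
alternating paths (including $i_0$), and let $J$ be the set of indices matched
with $I\setminus\{i_0\}$. Then $J$ contains all the neighbours of $I$.
Switching the matching along these paths shows that the graph on $(I,J)$ is
critical. The remaining indices are perfectly matched with each other. So
$\delta-\delta(I,J)\in S$, and the pair $(I,J)$ is rigid.

A {\it block} in a tight set $X\subset I$ is a triple $(I',J',g)$, where
$I'\subset X$, $J'\subset J[X]$ and $g$ is a positive integer, such that:
\begin{enumerate}
\item[(a)] $|J'|=|I'|-1$, the integer $g$ divides the corresponding $a_i$ and
$d_j$, and all poles of the function $Z$ of Statement~\ref{st6} are $g$-th
roots of unity;
\item[(b)] there is a perfect matching between $X\setminus I'$ and
$J[X]\setminus J'$;
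\item[(c)] every $j\in J[X]$ with $g\mid d_j$ belongs to $J'$;
\item[(d)] the monoid $S\cap g\Z$ is a complete intersection.
\end{enumerate}
By (b) and (\ref{match}), one has $\delta(I,J)-\delta(I',J')\in S$ and thus
$\delta(I',J')\notin S$. So Statement~\ref{st6} applies as soon as (a) and (b)
hold. Note also that (a) makes all the poles of $Z$ simple.

Suppose that the set $I$ has a block $(I',J',g)$. Any $d_j$, $1\le j\le c$,
divisible by $g$ is a sum of elements $a_i$ with $i\in I'$. Hence $j\in J$,
and $j\in J'$ by (c). So $g$ divides exactly $|I'|-1$ of the $d_j$ and at
least $|I'|$ of the $a_i$. This means that $P_S$ has a pole at a primitive
$g$-th root of unity. Therefore $g=1$, and (d) proves the theorem.

It remains to show that every tight set $X$ has a block. We use induction on
$|X|$. For $X=\{i\}$ take $(\{i\},\emptyset,a_i)$; here $S\cap a_i\Z=a_i\N$.
For $|X|\ge2$, take the partition from Statement~\ref{st5} and blocks
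$(I_l,J_l,g_l)$ in the parts $X_l$, with functions $Z_l$.

Consider the critical graph between $J^*$ and the set $\{0,\ldots,k\}$ of
parts. If $j\in J^*$ and $g_l\mid d_j$, then $j$ is joined to $l$, by
Statement~\ref{st6}. Call such an edge {\it heavy}. Among the matchings which
use all of $J^*$, choose one with the greatest number of heavy edges. Let
$l_0$ be the part which it omits. Consider the paths
$$
l_0,\ j_1,\ l_1,\ \ldots,\ j_m,\ l_m\qquad(m\ge0)
$$
without repeated vertices in which the edges $l_{s-1}j_s$ are heavy and the
edges $j_sl_s$ belong to the matching. The latter edges are heavy too, since
otherwise switching along the path would increase the number of heavy edges.
Let $L$ be the set of ends $l_m$ of these paths, and let $J_L$ be the set of
indices matched with $L\setminus\{l_0\}$. Every heavy edge from an element of
$L$ ends in $J_L$. Switching along the paths shows that the graph of heavy
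edges on $(L,J_L)$ is critical. Put
$$
I'=\bigcup_{l\in L}I_l,\qquad J'=J_L\cup\bigcup_{l\in L}J_l,\qquad
g=\gcd_{l\in L}\,g_l .
$$
The corresponding function is
$Z=\prod_{l\in L}Z_l\cdot\prod_{j\in J_L}(1-t^{d_j})$. We check the four
conditions.

(a) The count and the divisibility are clear. Let $\zeta^g\ne1$. The indices
$l\in L$ with $\zeta^{g_l}=1$ form a proper subset of $L$. They can therefore
be matched by heavy edges with distinct $j\in J_L$. For these $j$ one has
$\zeta^{d_j}=1$, so the factors $1-t^{d_j}$ cancel the simple poles of the
$Z_l$ at $\zeta$.

(b) In the parts $X_l$ with $l\in L$, use the matchings given by their blocks.
The chosen matching pairs $J^*\setminus J_L$ with the other parts, and so with
one element of each of them. Match the rest of each such part $X_l$ with
$J[X_l]$ by (\ref{match}).

(c) Let $j\in J[X]$ and $g\mid d_j$. By Statement~\ref{st6}, $d_j$ is a sum of
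elements $a_i$, $i\in I'$. By property 2) of Statement~\ref{st5}, all the
indices in this sum lie in one set $I_l$, $l\in L$. Hence $g_l\mid d_j$. If
$j\in J^*$, the edge $lj$ is heavy and $j\in J_L$. Otherwise $j\in J[X_l]$,
since $N(j)$ meets $X_l$, and $j\in J_l$ by (c) for that block.

(d) The algebra
$B=\bigotimes_{l\in L}\C[S\cap g_l\Z]\subset\C[t_l:l\in L]$ is a complete
intersection of dimension $|L|$. Apply Statement~\ref{st4} to the graph of
heavy edges on $(L,J_L)$. If $l,l'$ is the pair assigned to $j\in J_L$, the
binomial $t_l^{d_j}-t_{l'}^{d_j}$ belongs to $B$. These $|L|-1$ binomials
define a curve in $\C^L$, because the pairs form a tree. Since
$\C[t_l:l\in L]$ is finite over $B$, they also define a curve in the spectrum
of $B$, and so they form a regular sequence in $B$. The quotient is a complete
intersection with Poincar\'e series $Z$. By Statement~\ref{st6}, the
substitution $t_l\mapsto t$ maps it onto the algebra $\C[S\cap g\Z]$, whose
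Poincar\'e series is also $Z$. So this map is an isomorphism.
\end{proof}

\begin{corollary}\label{cor2}
Let $\varepsilon(S)$ be the infimum of $\chi(\Delta)$ over the finite lower
sets $\Delta\subset S$ which contain a non-zero element. Then
$\varepsilon(S)=1$ if $S$ is a complete intersection, and
$\varepsilon(S)\le-1$ otherwise. The series $P_S$ is of A'Campo type if and
only if $\varepsilon(S)>-\infty$.
\end{corollary}

\begin{proof}
One has $\chi(\{0,a\})=1$ for an irreducible element $a$. So the first
assertion follows from Statement~\ref{st1} and Theorem~\ref{th2}. The second
one follows from Statement~\ref{st2}, since here $p=P_S$.
\end{proof}

\begin{remarks}

{\bf 1.} By the proof of Corollary~\ref{cor1}, an irreducible curve germ of
any embedding dimension is a complete intersection if the sums $\chi(\Delta)$
for its Poincar\'e series are non-negative.

{\bf 2.} The conjecture of \cite{CGM} says that $\varepsilon(S)$ takes only
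the values $1$ and $-\infty$. Theorem~\ref{th2} excludes the value $0$. Finite
negative values are not excluded by the arguments above. In that case every
matching omits at least two of the $a_i$, and the construction of the rigid
pair $(I,J)$ does not apply.
\end{remarks}

\end{document}
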